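\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\def\dd{\mathrm{d}}
\def\Cc{\mathbb{C}}
\def\Ee{\mathbb{E}}
\def\Ff{\mathbb{F}}
\def\Hh{\mathbb{H}}
\def\Oo{\mathbb{O}}
\def\Pp{\mathbb{P}}
\def\Rr{\mathbb{R}}
\def\BBB{\mathcal{B}}
\def\DDD{\mathcal{D}}
\def\KKK{\mathcal{K}}
\def\MMM{\mathcal{M}}
\def\SSS{\mathcal{S}}
\DeclareMathOperator{\Beta}{Beta}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[STOLARSKY'S PRINCIPLE BEYOND THE CHORDAL METRIC]
{STOLARSKY'S INVARIANCE PRINCIPLE BEYOND THE CHORDAL METRIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On spheres and projective spaces, Stolarsky's invariance principle expresses a
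quadratic ball discrepancy through the sum of chordal distances $\tau$. For each
of these spaces we find all functions $f$ such that $\tau$ can be replaced by
$f(\kappa\tau)$ for every $\kappa>0$. We give explicit principles for the Riesz
and logarithmic energies in the largest possible range of exponents. We also show
that every closed Riemannian manifold has a symmetric difference metric that
embeds isometrically into $L_2$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

Consider the unit sphere $S^d\subset\Rr^{d+1}$ with its geodesic distance $\theta$
and its uniform probability measure $\mu$. Denote by
$\BBB(y,r)=\{x:\theta(x,y)<r\}$ the ball with center $y$ and radius $r$, and by
$v(r)$ its measure. The quadratic discrepancies of an $N$-point set $\DDD_N$, for
one radius and for a measure $\xi$ on the radii, are
\begin{equation}\label{disc}
\begin{aligned}
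\lambda_r[\DDD_N]&=\int\bigl(\#(\BBB(y,r)\cap\DDD_N)-Nv(r)\bigr)^2\,\dd\mu(y),\\
\lambda[\xi,\DDD_N]&=\int\lambda_r[\DDD_N]\,\dd\xi(r).
\end{aligned}
\end{equation}
For a kernel $\rho$ we put $\rho[\DDD_N]=\sum_{x_1,x_2\in\DDD_N}\rho(x_1,x_2)$ and
$\langle\rho\rangle=\iint\rho\,\dd\mu\,\dd\mu$. Let $\tau=\sin\frac12\theta$ be the
chordal metric and let $\dd\xi^\natural(r)=\sin r\,\dd r$. Stolarsky \cite{St}
proved that
\begin{equation}\label{stol}
\gamma\,\lambda[\xi^\natural,\DDD_N]+\tau[\DDD_N]=\langle\tau\rangle N^2
\end{equation}
with a constant $\gamma>0$ that depends only on $d$. Short proofs are given in
\cite{BDM,BD}.

Identities of this kind have a common source. On a compact space $\MMM$ with a
metric $\theta$ and a probability measure $\mu$, define the \emph{symmetric
difference metric}
\begin{equation}\label{sdm}
\theta^\Delta(\xi,x_1,x_2)=\frac12\int
\mu\bigl(\BBB(x_1,r)\,\triangle\,\BBB(x_2,r)\bigr)\,\dd\xi(r).
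\end{equation}
Throughout the paper, $\xi$ is a \emph{positive}, locally finite measure on the
open interval $(0,\operatorname{diam}\MMM)$. Its total mass may be infinite.
Suppose that $\MMM$ is distance-invariant, that is, the measure of a ball does not
depend on its center. Expanding the square in \eqref{disc} gives
\begin{equation}\label{L1}
\lambda[\xi,\DDD_N]+\theta^\Delta[\xi,\DDD_N]=\langle\theta^\Delta(\xi)\rangle N^2,
\end{equation}
see \cite[Proposition~1.1]{Sk1}. The problem is thus to identify the metrics
$\theta^\Delta(\xi)$. Following \cite{Sk1}, we call \eqref{L1} an
\emph{$L_2$-invariance principle} when $\theta^\Delta(\xi)$ embeds isometrically
into a Hilbert space.

Let $Q=Q(d,d_0)$ be a compact symmetric space of rank one and dimension $d$, scaled
to have diameter $\pi$. Either $Q=S^d$ and $d_0=d$, or $Q=\Ff P^n$ with
$\Ff=\Rr,\Cc,\Hh,\Oo$, $d_0=\dim_\Rr\Ff$ and $d=nd_0$. Here $n\ge2$, and $n=2$ for
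$\Ff=\Oo$. Skriganov \cite[Theorems~1.1 and~1.2]{Sk1} extended \eqref{stol} to all
these spaces by proving that
\begin{equation}\label{skr}
\tau=\gamma\,\theta^\Delta(\xi^\natural),\qquad
\gamma=\gamma(Q)=\frac{\sqrt\pi}{4}\,(d+d_0)\,
\frac{\Gamma(d_0/2)}{\Gamma((d_0+1)/2)}.
\end{equation}
In \cite{Sk2} he gave an analytic proof and raised two questions. Do measures other
than $\xi^\natural$ lead to $L_2$-invariance principles on $Q$? Do such principles
exist on other spaces?

Other measures $\xi$ have been studied mainly on spheres. Weighted identities with
kernels given by integrals appear in \cite{St,BD}, and a one-sided version appears
in \cite{BDP}. Hemispheres give the geodesic distance \cite{BDM}. Special
distributions of radii are treated in \cite{SSP}, and weights with a power
singularity, which give powers of the distance locally, are treated in \cite{ES}.
There is also an identity for general positive definite kernels \cite{BDM,BMV}, but
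there the indicator of a ball is replaced by a convolution square root of the
kernel. In $\Rr^d$, the kernels generated by balls were described by Gneiting
\cite{Gn} and by Hainzl and Seiringer \cite{HS}; the Coulomb case is due to
Fefferman and de la Llave \cite{FL}.

To state our main result we need two functions. For $u\ge0$ put
\begin{equation}\label{prof}
\Phi_j(u)=\int_0^u(1-y^2)_+^{(j-1)/2}\,\dd y,\qquad \Phi=\Phi_d,\qquad
\Psi(u)=\frac{\int_{S^{d-1}}\Phi_{d_0}(u|\omega'|)\,\dd\omega}
{\int_{S^{d-1}}|\omega'|\,\dd\omega},
\end{equation}
where $\omega'$ consists of the first $d_0$ coordinates of $\omega$, and $y_+^0$
means the indicator of $y>0$. Up to a factor, $\Phi(u)$ is the volume of the
symmetric difference of two balls of diameter $1$ in $\Rr^d$ whose centers are $u$
apart. The function $\Psi$ plays the same role for a randomly rotated cylinder over
a $d_0$-dimensional ball. Both functions are bounded, nondecreasing and concave,
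with slope $1$ at the origin. For spheres, $\Psi=\Phi$.

\begin{theorem}\label{thm1}
For any space $Q=Q(d,d_0)$ and any $f:[0,\infty)\to[0,\infty)$, the following
conditions are equivalent.

{\rm(i)} For every $\kappa>0$ there is a measure $\xi_\kappa$ on $(0,\pi)$ such that
\begin{equation}\label{main}
f(\kappa\,\tau(x_1,x_2))=\theta^\Delta(\xi_\kappa,x_1,x_2),\qquad x_1,x_2\in Q.
\end{equation}

{\rm(ii)} There are $c\ge0$ and positive measures $\nu_1,\nu_2$ on $(0,\infty)$ such
that
\begin{equation}\label{mix}
f(u)=cu+\int\Phi(u/a)\,\dd\nu_1(a)+\int\Psi(u/a)\,\dd\nu_2(a).
\end{equation}
\end{theorem}

The relation \eqref{skr} is the case $\nu_1=\nu_2=0$. The second term of \eqref{mix}
shows that every symmetric difference metric $f(|x_1-x_2|)$ of $\Rr^d$ gives a
symmetric difference metric $f(\tau)$ on each space $Q$ of the same dimension. The
third term reflects the fact that the complement of a large ball in $\Ff P^n$ is a
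tube around $\Ff P^{n-1}$. It cannot be dropped. For example, on $\Rr P^n$ the
function $\Psi$ is bounded and is linear on $[0,1]$, while the second term is never
linear near $0$ unless it vanishes.

Combining Theorem~\ref{thm1} with \eqref{L1}, we obtain the following.

\begin{corollary}\label{cor1}
For each $f$ of the form \eqref{mix} there is a measure $\xi$ such that
\begin{equation}\label{invf}
\lambda[\xi,\DDD_N]+\sum\nolimits_{x_1,x_2\in\DDD_N}f(\tau(x_1,x_2))
=\langle f(\tau)\rangle N^2
\end{equation}
for all $N$ and all $\DDD_N\subset Q$. On every space $Q$, this applies to all
continuous $f$ with $f(0)=0$ for which $t\mapsto f'(\sqrt t\,)$ is completely
monotone.
\end{corollary}

Examples are $\arctan u$, $\operatorname{erf}u$, and all Bernstein functions
vanishing at $0$, such as $\log(1+u)$, $1-e^{-u}$ and $u^s$ with $0<s\le1$.

For powers we can give the measure explicitly, and singular kernels can be included.
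Put $f_s(u)=u^s/s$ for $s\ne0$ and $f_0(u)=\log u$. For $s\le1$ define
\begin{align}
\dd\xi^{(s)}(r)&={}_3F_2\Bigl(1-s,\;d_0+2,\;\tfrac{d+d_0}2+1;\;
\tfrac{d_0-s}2+2,\;d_0+1;\;\cos^2\tfrac r2\Bigr)\sin r\,\dd r,\label{xis}\\
\gamma_s&=\frac{(d+d_0)(d_0+1)}{8}\,
\frac{\Gamma(d_0/2)\,\Gamma(1-s/2)}{\Gamma((d_0-s)/2+2)}.\label{gs}
\end{align}
The hypergeometric series has nonnegative coefficients, so $\xi^{(s)}$ is positive.
We have $\xi^{(1)}=\xi^\natural$ and $\gamma_1=\gamma$. The kernel of the
discrepancy \eqref{disc} is
\[
\lambda(\xi,x_1,x_2)=\int\Bigl(\mu\bigl(\BBB(x_1,r)\cap\BBB(x_2,r)\bigr)
-v(r)^2\Bigr)\dd\xi(r).
\]

\begin{theorem}\label{thm2}
For any space $Q=Q(d,d_0)$ and $-d<s\le1$ we have
\begin{equation}\label{riesz}
\gamma_s\,\lambda(\xi^{(s)},x_1,x_2)+f_s(\tau(x_1,x_2))=\langle f_s(\tau)\rangle,
\qquad x_1\ne x_2,
\end{equation}
with an absolutely convergent integral. If $0<s\le1$, then
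\begin{equation}\label{power}
\tau^s=s\,\gamma_s\,\theta^\Delta(\xi^{(s)}).
\end{equation}
The range of $s$ is the largest possible: for $s\le-d$ the average in \eqref{riesz}
is infinite, and for $s>1$ no positive measure can replace $\gamma_s\xi^{(s)}$ in
\eqref{riesz}.
\end{theorem}

Summing \eqref{riesz} over pairs of distinct points gives an invariance principle
for the Riesz and logarithmic energies.

\begin{corollary}\label{cor2}
For $-d<s\le1$ and every $N$-point set $\DDD_N\subset Q$,
\begin{multline*}
\gamma_s\int_0^\pi\Bigl(\lambda_r[\DDD_N]-Nv(r)(1-v(r))\Bigr)\dd\xi^{(s)}(r)\\
+\sum\nolimits_{x_1\ne x_2}f_s(\tau(x_1,x_2))=\langle f_s(\tau)\rangle\,N(N-1).
\end{multline*}
\end{corollary}

The subtracted term is the expected value of $\lambda_r$ for $N$ independent random
points. For the logarithmic energy on $S^2$, for instance, the weight is
$\gamma_0\,\dd\xi^{(0)}=(1+2v)(2v^2)^{-1}\dd v$ with $v=v(r)$.

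We turn to the two questions of \cite{Sk2}. The metrics \eqref{power} embed into
$L_2$ by a theorem of Schoenberg \cite{Sch}, but $\xi^{(s)}$ is infinite for $s<1$.
The next theorem answers the first question with finite measures. It also answers
the second one if infinite measures are admitted, as they are in \cite{Sk1}.

\begin{theorem}\label{thm3}
{\rm(i)} For any space $Q$ and all small $\varepsilon>0$, there is a finite measure
$\xi$ with $\theta^\Delta(\xi)=(\tau^2-\varepsilon\tau^4)^{1/2}$. This metric embeds
isometrically into a finite-dimensional Euclidean space.

{\rm(ii)} Let $\MMM$ be a closed connected smooth Riemannian manifold, with geodesic
distance $\theta$ and normalized volume $\mu$. For all small $\varepsilon>0$, there
is a measure $\xi$ such that $\theta^\Delta(\xi)\simeq\theta^{\,\varepsilon}$ and
$\theta^\Delta(\xi)$ embeds isometrically into $L_2$.
\end{theorem}

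Thus an $L_2$-invariance principle holds on every compact connected homogeneous
Riemannian manifold, including Grassmannians and Lie groups. In part~(ii) one cannot
require $\xi$ to be finite: this already fails on $S^2\times S^2$ (Remark~5.1).

In Section~\ref{sec2} we compute the measure of the symmetric difference of two
balls in $Q$ by projecting onto a projective line. Theorem~\ref{thm1} is proved in
Section~\ref{sec3}. The main difficulty there is the positivity of $\xi_\kappa$,
which we obtain from generalized Stieltjes functions. Theorems~\ref{thm2}
and~\ref{thm3} are proved in Sections~\ref{sec4} and~\ref{sec5}.

\section{Projective lines and symmetric differences of balls}\label{sec2}

We use the abbreviations
\[
b=\frac{d_0+1}2,\qquad k=\frac{d-d_0}2,\qquad q=2b+k=\frac{d+d_0}2+1 .
\]
We write $T\sim\Beta(\alpha,\beta)$ if $T$ has density proportional to
$t^{\alpha-1}(1-t)^{\beta-1}$ on $(0,1)$; for $\beta=0$ this means $T=1$. With
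$(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$, Euler's beta integral gives
\begin{equation}\label{euler}
\Ee\,T^j=\frac{(\alpha)_j}{(\alpha+\beta)_j},\qquad
\Ee\bigl(x(1-T)+yT\bigr)^{-\alpha-\beta}=x^{-\beta}y^{-\alpha},\quad x,y>0 .
\end{equation}
In \eqref{prof} we have $|\omega'|^2\sim\Beta(d_0/2,k)$, and so
\begin{equation}\label{der}
\Phi'(u)=(1-u^2)_+^{b+k-1},\qquad
\Psi'(u)=\Ee\,(1-u^2Y)_+^{b-1},\quad Y\sim\Beta(b,k).
\end{equation}
The standard formula for $v(r)$, see \cite[Section~1]{Sk1}, says that
\begin{equation}\label{vol}
\cos^2\tfrac12\theta(x,y)\sim\Beta(d_0/2,d/2)
\end{equation}
when $x\in Q$ is fixed and $y$ has distribution $\mu$.

The first lemma is a form of the geometry behind Koornwinder's product formula for
Jacobi polynomials \cite{Ko}.

\begin{lemma}\label{line}
Any two points of $Q$ lie in a subset $L$ isometric to $S^{d_0}$ with the following
property. If $y$ has distribution $\mu$, then
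\begin{equation}\label{proj}
\cos^2\tfrac12\theta(x,y)=R\,\cos^2\tfrac12\theta(x,y')\qquad\text{for all }x\in L,
\end{equation}
where $y'$ is uniform on $L$, $R\sim\Beta(d_0,k)$, and $y'$ and $R$ are independent.
\end{lemma}

\begin{proof}
For spheres take $L=Q$. For $\Ff P^n$ we use the matrix model described in
\cite[Section~2]{Sk1}. The points are Hermitian idempotents
$\Pi=(a_i\bar a_j)_{i,j=0}^n$ of trace $1$, and $\cos^2\frac12\theta(\Pi_1,\Pi_2)$
is the Hilbert--Schmidt inner product $\langle\Pi_1,\Pi_2\rangle$. The group
$G=U(n+1,\Ff)$, or $G=F_4$ for $\Ff=\Oo$, acts by orthogonal trace-preserving linear
maps, and it is transitive on pairs of points at a given distance.

Let $L$ be the set of points that vanish outside the upper left $2\times2$ block.
Their blocks are
\[
\frac12\begin{pmatrix}1+t&c\\ \bar c&1-t\end{pmatrix},\qquad
t\in\Rr,\quad c\in\Ff,\quad t^2+|c|^2=1 .
\]
The inner product of two of them is $\frac12(1+t_1t_2+\RE c_1\bar c_2)$. Hence $L$
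is isometric to $S^{d_0}$, and $G$ moves any pair of points into $L$.

The orthogonal projection of $\Pi$ onto the linear span of $L$ is its upper left
block. It equals $R\,\Pi'$ with $R=|a_0|^2+|a_1|^2$ and $\Pi'\in L$, and $R>0$ almost
surely. This proves \eqref{proj}.

The subgroup $G_L$ preserving $L$ is transitive on $L$. For $\Ff\ne\Oo$ it contains
$U(2,\Ff)$. For $\Ff=\Oo$ it contains the stabilizer of
$\operatorname{diag}(0,0,1)$, because $L$ is the set of points at distance $\pi$
from this point. Each $g\in G_L$ commutes with the projection and preserves the
trace, so $(R,g\Pi')$ has the same law as $(R,\Pi')$. Averaging over $G_L$ shows
that $\Pi'$ is uniform and independent of $R$.

Finally, take moments in \eqref{proj} and use \eqref{vol} on $Q$ and on $L$. This
gives $\Ee R^j=(d_0)_j/(d_0+k)_j$ for all $j$, which determines the law of $R$.
\end{proof}

For $0<r<\pi$ and $0\le u\le1$ put
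\[
\Delta_r(u)=\tfrac12\,\mu\bigl(\BBB(x_1,r)\,\triangle\,\BBB(x_2,r)\bigr),
\qquad\text{where }\tau(x_1,x_2)=u .
\]
Thus $\theta^\Delta(\xi)=\int\Delta_r(\tau)\,\dd\xi(r)$. On the spaces $Q$ we always
write
\[
p=\sqrt{1-u^2},\qquad w=\cos^2(r/2).
\]

\begin{lemma}\label{kern}
The function $\Delta_r$ is absolutely continuous on $[0,1]$, $\Delta_r(0)=0$, and
\begin{equation}\label{kernel}
\Delta_r'(u)=\frac1{\pi p}\,\Ee\Bigl(1-\frac{(2w/R-1)^2}{p^2}\Bigr)_+^{b-1},
\qquad R\sim\Beta(d_0,k).
\end{equation}
If $\dd\xi(r)=W(w)\sin r\,\dd r$ with $W\ge0$, then for $0<u<1$
\begin{equation}\label{master}
\gamma\int_0^\pi\Delta_r'(u)\,\dd\xi(r)=\Ee\,W\Bigl(R^*\,\frac{1+pX}2\Bigr),
\end{equation}
where $R^*\sim\Beta(2b,k)$ and $\frac12(1+X)\sim\Beta(b,b)$ are independent.
\end{lemma}

We take \eqref{kernel} as the definition of $\Delta_r'(u)$ at every $u\in(0,1)$. For
spheres it is a version of the known formula for the intersection of two caps, see
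\cite{BGKZ}. For $W=1$, the formula \eqref{master} gives \eqref{skr}.

\begin{proof}
Apply Lemma~\ref{line} and identify $L$ with the unit sphere in $\Rr^{d_0+1}$. Then
$y\in\BBB(x_i,r)$ if and only if $(x_i,y')>t$, where $t=2w/R-1$. Let
$(\varrho,\phi)$ be the polar coordinates of the projection of $y'$ onto a plane
through $0,x_1,x_2$. They are independent, $\phi$ is uniform, and
$\Pp(\varrho>a)=(1-a^2)_+^{b-1}$ for $a\ge0$.

Fix $R$ and $\varrho$. If $\varrho\le|t|$, the two events agree almost surely.
Otherwise they, or their complements if $t<0$, say that $\phi$ lies in two arcs of
length $2\arccos(|t|/\varrho)\le\pi$ whose centers are $\theta=\theta(x_1,x_2)$
apart. Half the probability of the symmetric difference is then
\[
\frac1{2\pi}\min\bigl\{\theta,\ 2\arccos(|t|/\varrho)\bigr\}.
\]
Its derivative in $\theta$ is $1/(2\pi)$ if $\varrho p>|t|$, and $0$ if
$\varrho p<|t|$. Averaging over $\varrho$ and $R$ and using
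$\dd\theta=2\,\dd u/p$, we obtain \eqref{kernel}.

Now integrate against $\xi$ and substitute $w=R(1+px)/2$ for fixed $R$. Since
$\sin r\,\dd r=-2\,\dd w$, we get
\[
\int_0^\pi\Delta_r'(u)\,\dd\xi(r)=\frac1\pi\,\Ee\Bigl[R\int_{-1}^1
W\Bigl(R\,\frac{1+px}2\Bigr)(1-x^2)^{b-1}\dd x\Bigr].
\]
The factor $R$ turns the law $\Beta(d_0,k)$ into $d_0/(d_0+k)$ times the law
$\Beta(2b,k)$. Also, $\pi^{-1}B(\frac12,b)\,d_0/(d_0+k)=1/\gamma$, where $B$ is the
beta function. This proves \eqref{master}.
\end{proof}

\begin{lemma}\label{asym}
{\rm(a)} For fixed $u\in(0,1]$, the ratio $\Delta_r(u)/\Delta_r(1)$ is continuous in
$r\in(0,\pi)$ and tends to $1$ as $r\to0$ and as $r\to\pi$.

{\rm(b)} There is a function $\eta$ with $\eta(u)/u\to1$ as $u\to0$, and there are
$c_r,a_r>0$ and $F_r\in\{\Phi,\Psi\}$, depending measurably on $r$, such that
\[
\Delta_r(u)=(1+O(u))\,c_r\,F_r\bigl(\eta(u)/a_r\bigr),\qquad u\to0,
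\]
uniformly in $r\in(0,\pi)$.
\end{lemma}

\begin{proof}
(a) The ratio is continuous because geodesic spheres have measure zero and
$\Delta_r(1)>0$. For small $r$ the balls are disjoint, and the ratio equals $1$. For
$r\to\pi$, put $w_i=\cos^2\frac12\theta(x_i,y)$. Then
\[
\Delta_r(u)=\Pp(w_1\le w)-\Pp(w_1\le w,\ w_2\le w).
\]
The first term is independent of $u$ and has exact order $w^{d_0/2}$ by \eqref{vol}.
By \eqref{proj}, $w_1+w_2\ge R(1-p)$, so the second term is $O(w^{d_0})$.

(b) For spheres, \eqref{kernel} reads
$\Delta_r'(u)=\pi^{-1}p^{-d}(\sin^2r-u^2)_+^{b-1}$. We take $\eta(u)=u$,
$a_r=\sin r$ and $F_r=\Phi$.

Let $k>0$. Define $\zeta\in(0,1)$ by $u^2=4\zeta/(1+\zeta)^2$ and put
$\eta=2\sqrt\zeta$, so that $\dd\eta/\dd u=1+O(u^2)$. In \eqref{kernel} substitute
$R=w(1+y)$, where $y<y_r=\tan^2(r/2)$. We have
\[
p^2-\Bigl(\frac{1-y}{1+y}\Bigr)^2=\frac{4(y-\zeta)(1-\zeta y)}{(1+\zeta)^2(1+y)^2},
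\]
and the density of $y$ is proportional to $(1+y)^{2b-2}(y_r-y)^{k-1}$. The powers of
$1+y$ cancel. Up to a factor depending only on $r$, the derivative $\Delta_r'(u)$ is
therefore $(1+O(u^2))\,I$, where
\[
I=\int_0^{y_r}(y-\zeta)_+^{b-1}(1-\zeta y)_+^{b-1}(y_r-y)^{k-1}\,\dd y .
\]

If $y_r\le1$, the middle factor is $1+O(\zeta)$. Hence
\[
I=(1+O(\zeta))\,B(b,k)\,(y_r-\zeta)_+^{b+k-1},
\]
and by \eqref{der} the last factor is a multiple of $\Phi'(\eta/(2\sqrt{y_r}))$.

If $y_r>1$, let $I_0\ge I$ be the same integral with $y^{b-1}$ as the first factor.
By \eqref{der}, $I_0$ is a multiple of $\Psi'(\eta\sqrt{y_r}/2)$. For
$y\ge\sqrt\zeta$ we have $y-\zeta\ge(1-\sqrt\zeta)y$. On $[0,\frac12]$ the product
of the last two factors is comparable to $y_r^{k-1}$, so the interval
$[0,\sqrt\zeta\,]$ contributes $O(\sqrt\zeta)\,I_0$ to $I_0$. Thus
$I=(1+O(u))I_0$.

In both cases the constants do not depend on $r$, and it remains to integrate in $u$.
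\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

We first find elementary weights for two families of kernels. For $\sigma>0$ and
$-1<t<1$ put
\[
G_t^{\pm}(\sigma)=(z+1)^{\pm k}\,(z\mp t)^{-q},\qquad z=\sqrt{1+\sigma}.
\]

\begin{lemma}\label{gen}
Let $C=\gamma\,B(b,b+k)$. For $\sigma>0$ and $0<u<1$,
\begin{align}
C\int_0^\pi\Delta_r'(u)\,G^+_{\cos r}(\sigma)\sin r\,\dd r
&=\int_0^\infty\frac{A^{b+k-1}\,\Phi'(u/\sqrt A)}{(\sigma+A)^q}\,\dd A,\label{gen1}\\
C\int_0^\pi\Delta_r'(u)\,G^-_{\cos r}(\sigma)\sin r\,\dd r
&=\int_0^\infty\frac{A^{b-1}\,\Psi'(u/\sqrt A)}{(\sigma+A)^q}\,\dd A.\label{gen2}
\end{align}
\end{lemma}

\begin{proof}
Take $W(w)=(1-cw)^{-q}$ with $c<1$ in \eqref{master}. Applying \eqref{euler} first
to $R^*$ and then to $\frac12(1+X)$, we find
\[
\Ee\,W\Bigl(R^*\frac{1+pX}2\Bigr)=\Ee\Bigl(1-c\,\frac{1+pX}2\Bigr)^{-2b}
=\Bigl(1-c+\frac{c^2u^2}4\Bigr)^{-b}.
\]
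For $c=2/(1\pm z)$ and $t=\cos r=2w-1$ we have
\[
1-cw=\frac{z\mp t}{z\pm1},\qquad 1-c+\frac{c^2u^2}4=\frac{\sigma+u^2}{(z\pm1)^2}.
\]
So the weight $(z\pm1)^k(z\mp t)^{-q}$ gives the value $(\sigma+u^2)^{-b}$ in
\eqref{master}. Since $z-1=\sigma/(z+1)$, the left sides of \eqref{gen1} and
\eqref{gen2} are
\[
B(b,b+k)\,(\sigma+u^2)^{-b}\qquad\text{and}\qquad
B(b,b+k)\,\sigma^{-k}(\sigma+u^2)^{-b}.
\]
By \eqref{der}, the numerators on the right are $(A-u^2)_+^{b+k-1}$ and
$\Ee(A-u^2Y)_+^{b-1}$. We use the formula
\begin{equation}\label{beta2}
\int_0^\infty y^{\beta-1}(x+y)^{-\alpha-\beta}\,\dd y=B(\alpha,\beta)\,x^{-\alpha}.
\end{equation}
It gives \eqref{gen1} at once. It turns the right side of \eqref{gen2} into
$B(b,b+k)\,\Ee(\sigma+u^2Y)^{-b-k}$, and \eqref{euler} completes the proof.
\end{proof}

For $\alpha>0$, let $\SSS_\alpha$ be the class of generalized Stieltjes functions
\[
g(\sigma)=c+\int_{[0,\infty)}\frac{\dd m(A)}{(\sigma+A)^\alpha}<\infty,
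\qquad\sigma>0,
\]
where $c\ge0$ and $m$ is a positive measure. We need four standard facts.

(S1) The function $g$ determines $c$ and $m$. Indeed, $c=g(\infty)$, and
$\Gamma(\alpha)(g-c)$ is the Laplace transform of $y^{\alpha-1}\int e^{-Ay}\dd m(A)$.

(S2) We have $\SSS_\alpha\subset\SSS_{\alpha+\beta}$ and
$\SSS_\alpha\cdot\SSS_\beta\subset\SSS_{\alpha+\beta}$. This follows from
\eqref{beta2}, and from \eqref{euler} with $x=\sigma+A_1$, $y=\sigma+A_2$.

(S3) If $g\in\SSS_\alpha$ and $A_0\ge0$, then
$(\sigma+A_0)^{-\alpha}g(1/(\sigma+A_0))\in\SSS_\alpha$. Indeed, this operation
takes $1$ to $(\sigma+A_0)^{-\alpha}$, and $(\sigma+A)^{-\alpha}$ to
$(1+AA_0+A\sigma)^{-\alpha}$.

(S4) A function belongs to $\SSS_1$ if it is holomorphic in
$\Cc\setminus(-\infty,0]$, is positive on $(0,\infty)$, and has nonpositive
imaginary part in the upper half-plane; see \cite[Chapter~7]{SSV}.

\begin{lemma}\label{pos}
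For $-1<t<1$, both functions $G_t^\pm$ belong to $\SSS_q$.
\end{lemma}

\begin{proof}
For $0\le c<1$ put
\[
H_c^\pm(z)=(z+1)^{\pm k}(z+c)^{-q}
=\Bigl(\frac{(z+1)^{\pm1}}{z+c}\Bigr)^{k}\cdot\frac1{(z+c)^2}\cdot
\frac1{(z+c)^{d_0-1}} .
\]
Split the first factor into $\lceil k\rceil$ equal factors and the last one into
$d_0-1$ equal factors. This writes $H_c^\pm$ as a product of
$\lceil k\rceil+d_0\le q$ functions, each holomorphic for $\RE z>0$ and positive for
$z>0$. In the first quadrant,
\[
0<\arg(z+1)\le\arg(z+c)<\pi/2 .
\]
Hence each factor has argument in $[-\pi,0]$ in the first quadrant, and in $[0,\pi]$
in the fourth.

The map $z=\sqrt{1+\sigma}$ sends the upper half-plane into the first quadrant. By
(S4) each factor belongs to $\SSS_1$ as a function of $\sigma$. By (S2),
$H_c^\pm(z)\in\SSS_q$.

It remains to consider $(z+1)^{\pm k}(z-c)^{-q}$ with $0<c<1$. Put
$\sigma'=1/(\sigma+1-c^2)$. Then
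\[
(z+1)^{\pm k}(z-c)^{-q}=\frac{(\sigma')^{q}}{H_c^\mp(z)},\qquad
z=\sqrt{c^2+1/\sigma'} .
\]
As a function of $\sigma'\in\Cc\setminus(-\infty,0]$, this $z$ is holomorphic and
sends the upper half-plane into the fourth quadrant. So the reciprocal of each
factor of $H_c^\mp(z)$ belongs to $\SSS_1$ in the variable $\sigma'$, and
$1/H_c^\mp(z)$ belongs to $\SSS_q$ in this variable. Now apply (S3) with
$A_0=1-c^2$.
\end{proof}

Let $\KKK$ be the convex cone of finite functions on $[0,1]$ of the form
$\int\Delta_r\,\dd\xi(r)$. Each of them is continuous at $0$, by dominated
convergence.

\begin{lemma}\label{closed}
If $f_j\in\KKK$ converge pointwise to a finite function $f$ with $f(0+)=0$, then
$f\in\KKK$.
\end{lemma}

\begin{proof}
Let $\xi_j$ represent $f_j$. The measures $\Delta_r(1)\,\dd\xi_j(r)$ have bounded
masses $f_j(1)$, so a subsequence converges weakly to a measure $m$ on $[0,\pi]$. By
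Lemma~\ref{asym}(a),
\[
f(u)=m(\{0,\pi\})+\int_{(0,\pi)}\frac{\Delta_r(u)}{\Delta_r(1)}\,\dd m(r),
\qquad 0<u\le1 .
\]
The first term vanishes because $f(0+)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}, {\rm(ii)}$\Rightarrow${\rm(i)}]
The class \eqref{mix} is invariant under dilations, so it suffices to show that the
restriction of $f$ to $[0,1]$ lies in $\KKK$.

Since $G_t^\pm(\infty)=0$, Lemma~\ref{pos} gives positive measures $m_t^\pm$ with
\[
G_t^\pm(\sigma)=\int(\sigma+A)^{-q}\,\dd m_t^\pm(A).
\]
They depend continuously on $t$ in the vague topology. Indeed, if $t_j\to t$, the
measures $(1+A)^{-q}\dd m^\pm_{t_j}$ have bounded masses. Every weak limit point on
$[0,\infty]$ yields a representation of $G_t^\pm$, and this representation is unique
by (S1).

Fix $u\in(0,1)$ and insert these formulas into \eqref{gen1} and \eqref{gen2}. By
Tonelli's theorem and (S1), we obtain equalities of measures in $A$:
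\begin{align*}
C\int_0^\pi\Delta_r'(u)\,\dd m^+_{\cos r}(A)\,\sin r\,\dd r
&=A^{b+k-1}\,\Phi'(u/\sqrt A)\,\dd A,\\
C\int_0^\pi\Delta_r'(u)\,\dd m^-_{\cos r}(A)\,\sin r\,\dd r
&=A^{b-1}\,\Psi'(u/\sqrt A)\,\dd A .
\end{align*}
Let $\varphi\ge0$ be continuous with compact support in $(0,\infty)$, and put
\[
\dd\xi^\pm(r)=C\Bigl(\int\varphi\,\dd m^\pm_{\cos r}\Bigr)\sin r\,\dd r\ge0 .
\]
Integrating against $\varphi$ and then in $u$, we get
\begin{align*}
\int\Delta_r(u)\,\dd\xi^+(r)&=\int\varphi(A)\,A^{b+k-1/2}\,\Phi(u/\sqrt A)\,\dd A,\\
\int\Delta_r(u)\,\dd\xi^-(r)&=\int\varphi(A)\,A^{b-1/2}\,\Psi(u/\sqrt A)\,\dd A .
\end{align*}
Also $cu\in\KKK$, by \eqref{master} with constant $W$. Thus $\KKK$ contains all
functions \eqref{mix} in which $\nu_1,\nu_2$ have continuous densities of compact
support. By truncating and then smoothing $\nu_1$ and $\nu_2$, we approximate any
function \eqref{mix} by such functions, uniformly on $[0,1]$. Lemma~\ref{closed}
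finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}, {\rm(i)}$\Rightarrow${\rm(ii)}]
Condition (i) implies $f(0)=f(0+)=0$. With the notation of Lemma~\ref{asym}(b), put
\[
g_\kappa(u)=\int c_r\,F_r\Bigl(\frac u{\kappa a_r}\Bigr)\,\dd\xi_\kappa(r).
\]
For fixed $u>0$ and $\kappa\to\infty$, that lemma and \eqref{main} give
\[
f(u)=\int\Delta_r(u/\kappa)\,\dd\xi_\kappa(r)=(1+o(1))\,g_\kappa(u_\kappa),\qquad
u_\kappa=\kappa\,\eta(u/\kappa)\to u .
\]
The function $g_\kappa$ is nondecreasing and concave, and vanishes at $0$. So
$g_\kappa(u)$ lies between $g_\kappa(u_\kappa)$ and
$(u/u_\kappa)g_\kappa(u_\kappa)$, and hence $g_\kappa(u)\to f(u)$.

We can write
\[
g_\kappa(u)=\int\frac{\Phi(u/a)}{\Phi(1/a)}\,\dd\nu_{1,\kappa}(a)
+\int\frac{\Psi(u/a)}{\Psi(1/a)}\,\dd\nu_{2,\kappa}(a),
\]
where the two measures have total mass $g_\kappa(1)\to f(1)$. For $u>0$, both
integrands extend continuously to $a\in[0,\infty]$, with the value $1$ at $a=0$ and
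the value $u$ at $a=\infty$. Pass to weak limits on $[0,\infty]$ along a sequence
$\kappa\to\infty$. For $u>0$ we obtain \eqref{mix} with an additional constant term
$c_0\ge0$. Since $f(0+)=0$, we have $c_0=0$.
\end{proof}

The last assertion of Corollary~\ref{cor1} follows from Bernstein's theorem. It
writes $f'(u)$ as a positive mixture of the functions $e^{-yu^2}$, $y\ge0$, and for
$y>0$
\[
e^{-yu^2}=\frac{y^{b+k}}{\Gamma(b+k)}\int_0^\infty
A^{b+k-1}\,\Phi'(u/\sqrt A)\,e^{-yA}\,\dd A .
\]

\emph{Remark~3.1.} The implication (i)$\Rightarrow$(ii) uses arbitrarily large
$\kappa$, and it fails for a single $\kappa$. For example, $\theta=2\arcsin\tau$ is
a symmetric difference metric on $S^d$, although $\arcsin$ is not concave. For the
whole cone $\KKK$ we give only the integral description that follows from
\eqref{kernel}.

\section{Proof of Theorem \ref{thm2}}\label{sec4}

\begin{lemma}\label{powder}
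For $s\le1$ and $0<u<1$ we have
$\gamma_s\int_0^\pi\Delta_r'(u)\,\dd\xi^{(s)}(r)=u^{s-1}$.
\end{lemma}

\begin{proof}
Put $\alpha=(1-s)/2$ and $\beta=b+\frac12$. The weight in \eqref{xis} is
\[
W(w)={}_3F_2\bigl(2\alpha,2\beta,q;\ \alpha+\beta+\tfrac12,\ 2b;\ w\bigr).
\]
Since $\Ee(R^*)^j=(2b)_j/(q)_j$, termwise integration gives
\[
\Ee\,W(R^*w)=F(w),\qquad
F(w)={}_2F_1\bigl(2\alpha,2\beta;\alpha+\beta+\tfrac12;w\bigr),\quad 0\le w<1 .
\]
We use the quadratic transformation \cite[\S15.8(iii)]{DLMF}: for $|t|<1$,
\[
\frac12\Bigl(F\Bigl(\frac{1+t}2\Bigr)+F\Bigl(\frac{1-t}2\Bigr)\Bigr)
=C_s\;{}_2F_1\bigl(\alpha,\beta;\tfrac12;t^2\bigr),\qquad
C_s=\frac{\sqrt\pi\;\Gamma(\alpha+\beta+\frac12)}
{\Gamma(\alpha+\frac12)\,\Gamma(\beta+\frac12)} .
\]
The variable $X$ is symmetric and $\Ee X^{2j}=(\frac12)_j/(\beta)_j$. Therefore the
right side of \eqref{master} equals
\[
C_s\sum_{j\ge0}\frac{(\alpha)_j}{j!}\,p^{2j}=C_s(1-p^2)^{-\alpha}=C_s\,u^{s-1}.
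\]
Comparing \eqref{skr} with \eqref{gs}, we see that $\gamma/C_s=\gamma_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemma~\ref{powder}, for $u,u'\in(0,1]$,
\begin{equation}\label{incr}
f_s(u')-f_s(u)=\gamma_s\int\bigl(\Delta_r(u')-\Delta_r(u)\bigr)\,\dd\xi^{(s)}(r).
\end{equation}
For $s>0$, letting $u\to0$ gives \eqref{power} by monotone convergence.

Now let $-d<s\le1$. Put $u=\tau(x_1,x_2)$, $u'=\tau(y_1,y_2)$, and average
\eqref{incr} over $y_1,y_2$. For fixed $u,u'$ the integrand does not change sign,
and $\langle|f_s(\tau)|\rangle<\infty$ by \eqref{vol}. Hence Fubini's theorem
applies. Since
\[
\langle\Delta_r(\tau)\rangle=v(r)-v(r)^2,\qquad
\Delta_r(u)=v(r)-\mu\bigl(\BBB(x_1,r)\cap\BBB(x_2,r)\bigr),
\]
we obtain \eqref{riesz}, together with absolute convergence.

For $s\le-d$, the average diverges by \eqref{vol}. Finally, let $s>1$, and suppose
that \eqref{riesz} holds with a positive measure $\xi$ in place of
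$\gamma_s\xi^{(s)}$. Subtracting two instances of it gives \eqref{incr} for $\xi$.
Letting $u\to0$, we get $\tau^s/s=\theta^\Delta(\xi)$. The right side satisfies the
triangle inequality. The left side violates it for two nearby points and their
midpoint, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thm3}{\rm(i)}]
We have $1-\tau(x_1,x_2)^2=\langle e_1,e_2\rangle$ for unit vectors $e_i=e(x_i)$ in
a Euclidean space. Here $e(x)=(1,x)/\sqrt2$ on spheres, and $e(x)$ is the matrix
$\Pi$ on projective spaces. For $\varepsilon\le\frac12$, the embedding is given by
\[
\tau^2-\varepsilon\tau^4=\frac{1-2\varepsilon}2\,\|e_1-e_2\|^2
+\frac\varepsilon2\,\|e_1\otimes e_1-e_2\otimes e_2\|^2 .
\]

Let $f(u)=u\sqrt{1-\varepsilon u^2}$. Its derivative
$(1-2\varepsilon u^2)(1-\varepsilon u^2)^{-1/2}$ is an even function of $p$, say
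$\sum\alpha_jp^{2j}$. As $\varepsilon\to0$, this function is holomorphic and tends
to $1$ uniformly on the complex disc $|p|\le7$. Define successively
\[
h(t)=\sum_j\alpha_j\frac{(b+\frac12)_j}{(\frac12)_j}\,t^{2j},\qquad
h(2w-1)=\sum_j\beta_jw^j,\qquad W(w)=\sum_j\beta_j\frac{(q)_j}{(2b)_j}\,w^j .
\]
The multipliers grow at most polynomially in $j$. By Cauchy's estimates, $h\to1$
uniformly on $|t|\le5$, and then $W\to1$ uniformly on $|w|\le1$. So $W$ is positive
and bounded on $[0,1]$ for small $\varepsilon$. By construction,
\[
\Ee\,W\Bigl(R^*\frac{1+pX}2\Bigr)=\Ee\,h(pX)=f'(u).
\]
Now \eqref{master} gives $f(\tau)=\theta^\Delta(\xi)$ with
$\dd\xi=\gamma W(w)\sin r\,\dd r$.
\end{proof}

For part (ii) we construct symmetric difference metrics $\rho_\varepsilon$ such that
$\rho_\varepsilon^2$ is close to $\rho_{2\varepsilon}$. On functions of mean zero,
the quadratic form of $\rho_{2\varepsilon}$ is negative and of order $\varepsilon$,
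while that of the difference is of order $\varepsilon^2$.

Let $d=\dim\MMM$. We may multiply the Riemannian metric by a large constant, since
this only reparametrizes the radii. In particular, we assume that the injectivity
radius exceeds $10$. Integrals over $\MMM$ and the $L_2$-norm $\|\cdot\|$ now refer
to the Riemannian volume, and $J(x,\cdot)$ is the Jacobian of $\exp_x$.

Fix a smooth nonincreasing function $\psi\ge0$ on $\Rr$ with $\psi=0$ on
$[1,\infty)$ and $\int_{\Rr^d}\psi(|w|^2)\,\dd w=1$. For $0<h\le1$ and
$0<\varepsilon\le\frac12$ put
\begin{gather*}
a_h(x,z)=h^{-d}\psi\bigl(\theta(x,z)^2/h^2\bigr),\qquad
D_h(x,y)=\frac12\int|a_h(x,z)-a_h(y,z)|\,\dd z,\\
\rho_\varepsilon=\varepsilon\int_0^1D_h\,h^{\varepsilon-1}\,\dd h .
\end{gather*}
The measure $\dd m_h(r)=-h^{-d}\,\dd\psi(r^2/h^2)$ is positive, has mass
$\psi(0)h^{-d}$, and satisfies $a_h(x,z)=m_h((\theta(x,z),\infty))$. As in
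\cite[Lemma~3.1]{Sk1}, it follows that
$D_h=\operatorname{vol}(\MMM)\,\theta^\Delta(m_h)$. Hence $\rho_\varepsilon$ is a
symmetric difference metric.

\begin{lemma}\label{symb}
If the metric is scaled up sufficiently, then for $0<h\le1$ the function $D_h$ is
smooth off the diagonal of $\MMM\times\MMM$, and for all $j\ge0$
\[
|\nabla^jD_h|\le C_j\,\theta^{-j}\min(1,\theta/h),\qquad
|\nabla^j(1-D_h)|\le C_j\,\theta^{-j}\min(1,h/\theta).
\]
\end{lemma}

\begin{proof}
For $\theta>2h$ we have $D_h(x,y)=\frac12(V_h(x)+V_h(y))$, where
\[
V_h(x)=\int_{T_x\MMM}\psi(|w|^2)\,J(x,hw)\,\dd w .
\]
This function is smooth on $\MMM\times[0,1]$, and $V_0=1$. So all derivatives of
$1-D_h$ are $O(h)$, which gives both bounds in this region.

For $\theta<3h$, write $y=\exp_x(ht\omega)$ and $z=\exp_x(hw)$, where $|\omega|=1$,
$0\le t\le3$ and $|w|\le5$. Put
\[
\ell=h^{-2}\theta(y,z)^2,\qquad P=(|w|^2-\ell)/t .
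\]
The function $\theta^2$ is smooth near the diagonal and vanishes there to second
order. By Taylor's formula, $\ell$ is smooth in all variables up to $h=0$, where it
equals $|t\omega-w|^2$. Since $\ell=|w|^2$ for $t=0$, the function $P$ is smooth up
to $t=0$ as well. For $h=0$ we have $P=2(\omega,w)-t$. So the derivative of $P$ in
$w$ in the direction $\omega$ is at least $1$ for small $h$. After scaling, this
holds for all $h\le1$.

Since $\psi$ is nonincreasing,
\[
D_h=\frac12\int\sgn(P)\,\bigl(\psi(\ell)-\psi(|w|^2)\bigr)\,J(x,hw)\,\dd w,
\]
and the integrand vanishes for $|w|\ge4$. Replace the component $(\omega,w)$ of $w$
by $P$, and keep the components orthogonal to $\omega$. This is a diffeomorphism of
the ball $|w|<5$ onto its image, smooth in the parameters. In a local frame with
first vector $\omega$, it turns the integral into a difference of integrals of a
smooth compactly supported function over two fixed half-spaces.

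Thus $D_h$ is a smooth function of $(x,\omega,t,h)$ on a compact set, and it
vanishes for $t=0$. Therefore $D_h=(\theta/h)\,U(x,\omega,\theta/h,h)$ with a smooth
function $U$. As functions of $(x,y)$, the variables $\theta$ and $\omega$ satisfy
$|\nabla^j\theta|\lesssim\theta^{1-j}$ and $|\nabla^j\omega|\lesssim\theta^{-j}$.
The chain rule gives the first bound, and the second follows because
$h/\theta>\frac13$.
\end{proof}

For $j=0$ the lemma shows that $D_h\lesssim\min(1,\theta/h)$, and that
$D_h\ge\frac12$ for $h\le c\,\theta$ with some $c>0$. Hence $\rho_\varepsilon$ is
continuous and $\rho_\varepsilon\simeq\theta^{\,\varepsilon}$.

From now on $0<\varepsilon\le\frac14$, and all implied constants are independent of
$\varepsilon$. Let $\mathcal L\ge0$ be the Laplace--Beltrami operator and
$\Lambda_h=(1+h^2\mathcal L)^{1/2}$. For a kernel $K$ and a real function
$g\in C^\infty(\MMM)$ put
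\[
K\{g\}=\iint K(x,y)g(x)g(y)\,\dd x\,\dd y,\qquad
N_j(g)^2=\int_0^1\|\Lambda_h^{-j}g\|^2\,h^{d+2\varepsilon-1}\,\dd h .
\]
Fix $n=2d$. For $j=n$ and $j=n+1$,
\[
\int_0^1(1+h^2\beta)^{-j}\,h^{d+2\varepsilon-1}\,\dd h\simeq
(1+\beta)^{-d/2-\varepsilon},\qquad\beta\ge0 .
\]
By the spectral theorem,
\begin{equation}\label{equiv}
N_n(g)\simeq N_{n+1}(g).
\end{equation}

\begin{lemma}\label{upper}
The kernel $K=\rho_{2\varepsilon}-\rho_\varepsilon^2$ satisfies
$|K\{g\}|\lesssim\varepsilon^2N_n(g)^2$.
\end{lemma}

\begin{proof}
Since $\varepsilon\int_0^{h'}h^{\varepsilon-1}\dd h=(h')^\varepsilon$, we have
\[
K=2\varepsilon^2\iint_{0<h<h'<1}(1-D_h)\,D_{h'}\,(hh')^{\varepsilon-1}\,
\dd h\,\dd h' .
\]
Apply Lemma~\ref{symb} and rescale $h$ and $h'$ by $\theta$. This gives
\[
|\nabla^jK|\lesssim\varepsilon^2\theta^{2\varepsilon-j}\iint_{0<h<h'<\infty}
\min(1,h)\min(1,1/h')\,(hh')^{\varepsilon-1}\,\dd h\,\dd h'
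\lesssim\varepsilon^2\theta^{2\varepsilon-j}.
\]
The last integral is bounded uniformly in $\varepsilon$, because
$(hh')^\varepsilon\le\max(1,h')^{1/2}$.

With a smooth dyadic partition of unity in $\theta$, write $K=\sum_hK_h$, where
$h=1,\frac12,\frac14,\dots$ and $K_h$ is supported in $\theta\simeq h$. Since $n$ is
even, $\Lambda_h^n$ is a differential operator. Applying it to $K_h$ in both
variables gives a kernel of size $O(\varepsilon^2h^{2\varepsilon})$ supported in
$\theta\lesssim h$. By Schur's test,
\[
|K_h\{g\}|\lesssim\varepsilon^2h^{d+2\varepsilon}\|\Lambda_h^{-n}g\|^2 .
\]
The norm on the right is nonincreasing in $h$, so the sum over $h$ is
$O(\varepsilon^2N_n(g)^2)$.
\end{proof}

\begin{lemma}\label{lower}
If $\int g=0$, then $-\rho_{2\varepsilon}\{g\}\gtrsim\varepsilon N_n(g)^2$.
\end{lemma}

\begin{proof}
Let $T_h$ be the self-adjoint operator with kernel $a_h$. Since $g$ has mean zero,
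\[
-D_h\{g\}=\iint\Bigl(\int_{\BBB(z,r)}g\Bigr)^2\dd m_h(r)\,\dd z
\ge\frac{h^d}{\psi(0)}\,\|T_hg\|^2,
\]
where we used the Cauchy--Schwarz inequality for $m_h$. Hence
\[
-\rho_{2\varepsilon}\{g\}\gtrsim\varepsilon M(g)^2,\qquad
M(g)^2=\int_0^1\|T_hg\|^2\,h^{d+2\varepsilon-1}\,\dd h .
\]
It remains to show that $N_n(g)\lesssim M(g)$. This is a case of the description of
Sobolev norms by local means, cf.\ \cite{Tr}. We include a proof because we need
uniformity in $\varepsilon$.

For smooth $\varphi$ we have
\[
T_t\varphi(x)=\int_{T_x\MMM}\psi(|w|^2)\,\varphi(\exp_xtw)\,J(x,tw)\,\dd w,
\qquad T_0=1 .
\]
In a local frame and for small $t$, the maps $x\mapsto\exp_xtw$, $|w|\le1$, are
uniformly smooth diffeomorphisms. Differentiation in $t$ therefore gives
$\|(T_t-1)\varphi\|_{H^j}\lesssim t\,\|\varphi\|_{H^{j+1}}$ in the Sobolev norms.
Since $\|\Lambda_h^j\varphi\|\simeq\|\varphi\|+h^j\|\varphi\|_{H^j}$ for $h\le1$, it
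follows that for small $\delta>0$
\[
\|\Lambda_h^n(T_{\delta h}-1)\varphi\|\le C\delta\,\|\Lambda_h^{n+1}\varphi\| .
\]
By duality,
$\|\Lambda_h^{-n-1}(T_{\delta h}-1)g\|\le C\delta\|\Lambda_h^{-n}g\|$, and so
\[
\|\Lambda_h^{-n-1}g\|\le\|T_{\delta h}g\|+C\delta\,\|\Lambda_h^{-n}g\| .
\]
Integrating in $h$, we obtain $N_{n+1}(g)\le\delta^{-d}M(g)+C\delta N_n(g)$. By
\eqref{equiv}, the last term can be absorbed into the left side, with a small
$\delta$ that does not depend on $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}{\rm(ii)}]
By Lemmas~\ref{upper} and~\ref{lower}, there are $c,C>0$ such that
\[
\rho_\varepsilon^2\{g\}=\rho_{2\varepsilon}\{g\}-K\{g\}
\le(-c\,\varepsilon+C\varepsilon^2)\,N_n(g)^2
\]
for all smooth $g$ of mean zero. For $\varepsilon\le c/C$ the right side is
nonpositive. Since $\rho_\varepsilon$ is continuous, approximating point masses
gives
\[
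\sum\nolimits_{i,j}c_ic_j\,\rho_\varepsilon(x_i,x_j)^2\le0
\qquad\text{whenever }\sum\nolimits_ic_i=0 .
\]
By Schoenberg's theorem \cite{Sch}, this condition is equivalent to the isometric
embeddability of $(\MMM,\rho_\varepsilon)$ into a Hilbert space.
\end{proof}

\emph{Remark~5.1.} On the product $S^2\times S^2$ of unit spheres, no nonzero finite
measure $\xi$ makes $\rho=\theta^\Delta(\xi)$ embeddable into $L_2$. To see this,
write the volume density in polar coordinates at a point $x$ as
\[
J(r,\omega)=r^3\,S(r|\omega_1|)\,S(r|\omega_2|),\qquad
\omega=(\omega_1,\omega_2)\in S^3,
\]
where $S(y)=y^{-1}\sin y$ for $y\le\pi$ and $S(y)=0$ for $y\ge\pi$. The cut locus
has codimension two, so the balls have perimeters $\int J(r,\omega)\,\dd\omega$,
which are bounded. Hence $\rho\lesssim\theta$.

Move $\BBB(x,r)$ by the flow of a Killing field equal to $e$ at $x$. The normal
component of this field at $\exp_xr\omega$ is $(e,\omega)$. By the first variation
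of the symmetric difference and dominated convergence,
\[
\lim_{t\to0+}\frac{\rho(x,\exp_xte)}t=\|e\|_*
=c\int_{S^3}|(e,\omega)|\,j(\omega)\,\dd\omega,\qquad
j(\omega)=\int J(r,\omega)\,\dd\xi(r).
\]
By homogeneity, $t^{-1}\rho(\exp_xte,\exp_xte')\to\|e-e'\|_*$. If $\rho$ embeds into
$L_2$, then so does this limit, and the norm $\|\cdot\|_*$ is Euclidean. The
isotropy group, which includes the exchange of the factors, acts irreducibly, so
$\|e\|_*$ is a multiple of $|e|$. The cosine transform is injective on even
continuous functions, and therefore $j$ is constant. But the product formula for the
sine gives $S(r/\sqrt2)^2>S(r)$ for $0<r<\sqrt2\,\pi$. So $j$ is larger where
$|\omega_1|=|\omega_2|$ than where $\omega_2=0$, which is a contradiction.

\begin{thebibliography}{99}

\bibitem{BDM} D.~Bilyk, F.~Dai, R.~Matzke, \emph{The Stolarsky principle and energy
optimization on the sphere}, Constr. Approx. \textbf{48} (2018), 31--60.

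\bibitem{BMV} D.~Bilyk, R.~Matzke, O.~Vlasiuk, \emph{Positive definiteness and the
Stolarsky invariance principle}, arXiv:2110.04138.

\bibitem{BD} J.~S.~Brauchart, J.~Dick, \emph{A simple proof of Stolarsky's
invariance principle}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2085--2096.

\bibitem{BDP} J.~S.~Brauchart, J.~Dick, F.~Pillichshammer, \emph{Spherical cap $L_2$
discrepancy -- blessing of dimensionality and a distance-kernel variant},
arXiv:2604.21340.

\bibitem{BGKZ} J.~S.~Brauchart, P.~J.~Grabner, W.~B.~Kusner, J.~Ziefle,
\emph{Hyperuniform point sets on the sphere: probabilistic aspects},
arXiv:1809.02645.

\bibitem{ES} A.~Estrade, J.~Istas, \emph{Ball throwing on spheres}, arXiv:0810.4004.

\bibitem{FL} C.~Fefferman, R.~de la Llave, \emph{Relativistic stability of
matter.~I}, Rev. Mat. Iberoamericana \textbf{2} (1986), 119--213.

\bibitem{Gn} T.~Gneiting, \emph{Radial positive definite functions generated by
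Euclid's hat}, J. Multivariate Anal. \textbf{69} (1999), 88--119.

\bibitem{HS} C.~Hainzl, R.~Seiringer, \emph{General decomposition of radial
functions on $\Rr^n$ and applications to $N$-body quantum systems}, Lett. Math.
Phys. \textbf{61} (2002), 75--84.

\bibitem{Ko} T.~Koornwinder, \emph{Jacobi polynomials, II. An analytic proof of the
product formula}, SIAM J. Math. Anal. \textbf{5} (1974), 125--137.

\bibitem{DLMF} F.~W.~J.~Olver et al. (eds.), \emph{NIST Handbook of Mathematical
Functions}, Cambridge Univ. Press, 2010.

\bibitem{SSV} R.~L.~Schilling, R.~Song, Z.~Vondra\v cek, \emph{Bernstein Functions.
Theory and Applications}, 2nd ed., de Gruyter, 2012.

\bibitem{Sch} I.~J.~Schoenberg, \emph{Metric spaces and positive definite
functions}, Trans. Amer. Math. Soc. \textbf{44} (1938), 522--536.

\bibitem{SSP} D.~Schwab, M.~Schlather, J.~Potthoff, \emph{A general class of mosaic
random fields}, arXiv:1709.01441.

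\bibitem{Sk1} M.~M.~Skriganov, \emph{Stolarsky's invariance principle for projective
spaces}, J. Complexity \textbf{56} (2020); arXiv:1805.03541.

\bibitem{Sk2} M.~M.~Skriganov, \emph{Spherical functions and Stolarsky's invariance
principle}, arXiv:2301.00071.

\bibitem{St} K.~B.~Stolarsky, \emph{Sums of distances between points on a
sphere.~II}, Proc. Amer. Math. Soc. \textbf{41} (1973), 575--582.

\bibitem{Tr} H.~Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, 1992.

\end{thebibliography}

\end{document}
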